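\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcounter{numero}
\newcommand{\stmt}[2]{\par\medskip\noindent\refstepcounter{numero}\label{#2}{\bf #1 \thenumero.---}\ }
\newcommand{\pf}{\par\noindent{\bf Proof:}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\par\vskip 8mm\noindent{\bf\large #1}\par\nopagebreak}
\newcommand{\subsect}[1]{\par\vskip 3mm\noindent{\bf #1}\par\nopagebreak}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qtr}{\Q^{\rm tr}}
\newcommand{\kb}{\overline k}
\newcommand{\IGP}{{\rm IGP}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{center}
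\LARGE The Inverse Galois Problem over noncommutative function fields
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.---} Deschamps and Legrand solved the Inverse Galois Problem over $H(t)$, where $H$ is a centrally finite division ring whose center $k$ contains an ample field. We treat division rings which need not be fields of twisted rational fractions. For such a $k$ of characteristic $0$, every finite group is a Galois group over every division algebra of exponent equal to its degree whose center is $k(t)$ or a function field in at least two variables. Over an uncountable algebraically closed field, the condition on the exponent and the finiteness of the dimension over the center can both be removed. Over the field of totally real numbers, the problem has a negative answer for an explicit division algebra with center $k(t)$.\\
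{\bf R\'esum\'e.---} Nous r\'ealisons tout groupe fini comme groupe de Galois sur de larges classes de corps de fonctions non commutatifs, sans les supposer de la forme $H(t)$. Nous donnons aussi un corps gauche de centre $\Qtr(t)$ sur lequel $\Z/4\Z$ n'est pas groupe de Galois.}
\end{minipage}
\end{center}
\vskip 6mm

An extension of division rings $M/D$ is \emph{Galois} if $D$ is the ring of invariants of $\Aut(M/D)$. It is \emph{outer} if the centralizer of $D$ in $M$ is the center of $M$. We study the following question.

\noindent{\bf $\IGP_D$ (Inverse Galois Problem over $D$):} \emph{Does every finite group occur as the group of a Galois extension of $D$?}

\noindent The word \emph{field} is reserved for commutative fields. A field $k$ is \emph{ample} if every smooth $k$-curve with a rational point has infinitely many of them.

Deschamps and Legrand proved two theorems about a division ring $H$ of finite dimension over its center $k$. First, its Galois extensions with finite group $G$ are the algebras $H\otimes_kL$ which are division rings, where $L/k$ is Galois with group $G$ \cite[Th\'eor\`eme 7]{DL20}. Thus $\IGP_H$ is the problem $\IGP_k$ with a constraint. Second, $\IGP_{H(t)}$ has a positive answer when $k$ contains an ample field \cite[Th\'eor\`eme B]{DL20}. Behajaina \cite{Beh21} extended the second theorem to $H(t,\sigma)$, with $H$ arbitrary and $\sigma$ of finite order. Deschamps \cite{Des21} allowed a derivation, and Assoun \cite{Ass25} certain automorphisms which are locally of finite order. Fields of polynomial functions are treated in \cite{ALP20}, and constant embedding problems in \cite{BDL22}.

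These results concern rational fractions over a ring of constants, and they rest on power series expansions. Now let $D$ be an arbitrary division ring whose center is a function field. In general there is no such expansion. For example, a nonzero Brauer class on a smooth projective complex surface is split by the completion along every curve. Our first result deals with this situation. For $D$ of finite dimension over its center $K$, we write $\deg D=\sqrt{[D:K]}$, and $\exp D$ for the order of $D$ in $\Br(K)$.

\noindent{\bf Theorem A.---} \emph{Let $k$ be a field containing an ample field, and let $D$ be a division ring whose center $K$ is a finitely generated transcendental extension of $k$.}

\noindent a) \emph{If $D$ has an absolute value which is nontrivial on $K$, then $\IGP_D$ has a positive answer.}

\noindent b) \emph{Assume that $k$ has characteristic $0$, that $[D:K]$ is finite, and that either $K=k(t)$ or $K/k$ has transcendence degree at least $2$. Then every finite group of order prime to $\deg D/\exp D$ is a Galois group over $D$. In particular, $\IGP_D$ has a positive answer if $\exp D=\deg D$.}

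Part a) is an abstract form of the method of \cite{DL20,Beh21}. Applied to the $t$-adic absolute value, it gives back \cite[Th\'eor\`eme B]{DL20}. Part b) assumes nothing about the completions of $D$. It covers, for instance, all division algebras of squarefree degree over function fields of real or $p$-adic varieties of dimension at least $2$.

When $k$ is uncountable, we can treat any exponent, any characteristic and any dimension over the center. The indeterminate need not even be central. We write $\ad z$ for the map $x\mapsto zx-xz$.

\noindent{\bf Theorem B.---} \emph{Let $k$ be an uncountable field containing an ample field. Let $D$ be the division ring of fractions of a countably generated $k$-algebra $A$ which is a right Ore domain and such that $A\otimes_k\kb$ is a domain. Assume that some $z\in D\setminus k$ satisfies one of the following conditions:}

\noindent 1/ \emph{$z$ is central in $D$;}

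\noindent 2/ \emph{$k$ has characteristic $0$ and every element of $A$ is killed by a power of $\ad z$.}

\noindent\emph{Then $\IGP_D$ has a positive answer. If $k$ is algebraically closed, then every profinite group of rank at most ${\rm card}(k)$ is the group of an outer Galois extension of $D$.}

Hence the problem has a positive answer over \emph{every} centrally finite division algebra finitely generated over $\mathbb C$, apart from $\mathbb C$ itself. The same holds for the division ring of fractions of every domain other than $\mathbb C$ which is a quotient of the enveloping algebra of a finite-dimensional complex Lie algebra (Corollary \ref{complex}).

It is natural to hope that $\IGP_D$ holds for every centrally finite $D$ as in Theorem A. This is false, and in part b) neither the condition on $K$ nor the condition on the exponent can be removed. Let $\Qtr$ be the field of totally real algebraic numbers, which is ample, and let $(a,b)$ denote a quaternion algebra.

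\noindent{\bf Theorem C.---} \emph{Let $k=\Qtr$ and let $Y$ be the conic $y^2+t^2+1=0$. The algebras
$$D_1=(-1,\sqrt2)\ \hbox{ over }k(Y),\qquad D_2=(-1,-1)\otimes(\sqrt2,1+t^2)\ \hbox{ over }k(t)$$
are division rings. For $i=1,2$, a finite group is a Galois group over $D_i$ if and only if it has a normal subgroup of odd order whose quotient is generated by involutions. In particular, $\Z/4\Z$ is a Galois group over neither of them.}

Since every finite group is a Galois group over $\Qtr(t)$, the constraint found by Deschamps and Legrand is a real one, even over a rational function field with ample field of constants.

The three sections prove the three theorems in turn. For Theorem A, we build a family of Galois covers of a model of $K$, compute its generic Picard group by degeneration, and deduce that a suitable member splits no prescribed Brauer class. For Theorem B, the series are taken in a generic constant of $k$ instead of the indeterminate. For Theorem C, we use the local--global principle of $\Qtr$ on a space of maps to a conic.

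\sect{1.--- Proof of Theorem A.}

\subsect{1.1.--- Extension of scalars and absolute values.}

Let $G$ be a finite group. A \emph{pointed $G$-cover} over $k$ is a Galois cover $\pi:X_0\to\PP^1_k$ with group $G$, where $X_0$ is a smooth projective geometrically connected curve, such that the fiber above $0$ consists of $|G|$ rational points and $\pi$ is unramified above $\infty$. We denote the coordinate of this line by $s$. If $k$ contains an ample field, such a cover exists for every $G$, by a theorem of Pop (\cite{Pop96}; see \cite[Proposition 10]{DL20}). The condition at $\infty$ is obtained by a change of coordinate.

The next lemma is standard; compare \cite{DL20,Beh21}.

\stmt{Lemma}{scal} \emph{Let $D$ be a division ring with center $Z$, and let $L/Z$ be a Galois extension of fields, finite or not, with group $G$. If $M=D\otimes_ZL$ is a domain, then it is a division ring and $M/D$ is outer Galois with group $G$. This is the case if $L$ embeds over $Z$ in the center of a division ring containing $D$.}

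\pf The domain $M$ is a union of subrings of finite dimension over $D$, so it is a division ring. The centralizer of $D$ in $M$ is $L$, which is the center of $M$. A $D$-automorphism of $M$ preserves $L$, so it comes from $G$, and clearly $M^G=D$. For the last assertion, $M$ is a simple ring, so its map to the given division ring is injective.\fin

\stmt{Proposition}{val} \emph{Let $D$ be a division ring whose center $Z$ is Hilbertian and contains an ample field. Assume that $D$ has an absolute value which is nontrivial on $Z$. Then for every finite group $G$ there is a Galois extension $L/Z$ with group $G$ such that $D\otimes_ZL$ is a division ring.}

\pf The completion $\widehat D$ is a division ring, and the closure $\widehat Z$ of $Z$ is a complete central subfield. Choose a pointed $G$-cover over $Z$. By the implicit function theorem, there is $\rho>0$ such that the fiber above any $c\in\widehat Z$ with $|c|<\rho$ is \'etale and has a $\widehat Z$-point. Fix $e\in Z^*$ with $|e|<\rho$. Since $Z$ is Hilbertian, there is $c\in Z^*$ such that the fibers above $ec$ and $e/c$ are both spectra of fields. One of these two elements has absolute value less than $\rho$. The corresponding field $L$ is Galois over $Z$ with group $G$ and embeds in $\widehat Z$. Lemma \ref{scal} applies.\fin

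A finitely generated transcendental extension of any field is Hilbertian, so part a) of Theorem A is proved. Part b) will follow from a commutative statement.

\stmt{Theorem}{brauer} \emph{Let $k$ be a field of characteristic $0$ containing an ample field. Let $K$ be either $k(t)$ or a finitely generated extension of $k$ of transcendence degree at least $2$. Let $\mathcal B$ be a finite set of nonzero elements of $\Br(K)$. For every finite group $G$, there is a Galois extension $L/K$ with group $G$ which splits no element of $\mathcal B$.}

A related specialization property, for Brauer classes over a rational function field, was studied by Fein, Saltman and Schacher \cite{FSS92}. The proof of Theorem \ref{brauer} occupies the rest of this section.

\subsect{1.2.--- A family of covers.}

We may replace $k$ by its algebraic closure in $K$. If $K=k(t)$, put $V=\PP^1$ and $p={\rm id}$. Otherwise, take a smooth projective model of $K$, embed it by a large multiple of an ample divisor, and blow up the base locus of a Lefschetz pencil defined over $k$. This gives a smooth projective model $V$ of $K$ and a morphism $p:V\to\PP^1$. Let $t$ be the coordinate of this line.

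Let $W$ be the generic fiber of $p_{\kb}$, a variety over $F=\kb(t)$, and let $P_0$ be the Picard variety of $V_{\kb}$. We need three classical properties.

\noindent (i) The geometric fibers of $p$ are integral, and $p_{\kb}$ has a section.

\noindent (ii) Restriction embeds $P_0$ in the Picard variety of every smooth fiber. We put $P=\Pic^0_W/(P_0)_F$.

\noindent (iii) Over an algebraically closed extension of $F$, every morphism to $P$ from an irreducible variety defined over $\kb$ is constant.

\noindent Here is why they hold. They are trivial for $V=\PP^1$. Otherwise a base point of the pencil gives the section, and (ii) follows from the weak Lefschetz theorem. If $\dim V\geq3$, the fibers are normal and connected, and $P=0$. If $\dim V=2$, the rational Tate module of $P$ is the vanishing cohomology. It is nonzero for our embedding. The vanishing cycles are conjugate up to sign, hence all nonzero, so the nodal fibers are irreducible. Finally, a vanishing class fixed by an open subgroup of the monodromy is fixed by a power of each Picard--Lefschetz transvection. It is then orthogonal to all vanishing cycles, hence zero. So $P$ receives no nonzero homomorphism from an abelian variety defined over $\kb$, and (iii) follows by passing to Albanese varieties.

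The group $\Br(V)$ is the subgroup of $\Br(K)$ of classes with no residue along any prime divisor of $V$. For each $\beta\in\mathcal B\setminus\Br(V)$, choose a prime divisor $\Delta_\beta$ along which the residue is nonzero. This residue defines a nontrivial cyclic extension $E_\beta/k(\Delta_\beta)$. Choose a finite set $S$ of closed points of $\PP^1_k$ containing:
\begin{itemize}
\item a rational point, and all points with singular fiber;
\item the point $p(\Delta_\beta)$, whenever $\Delta_\beta$ lies in a fiber;
\item the branch points of the algebraic closure of $k(t)$ in $E_\beta$, whenever $\Delta_\beta$ dominates $\PP^1$.
\end{itemize}
After a change of coordinate, $\infty\notin S$. Let $h\in k[t]$ be the monic separable polynomial with zero set $S$, and let $n=\deg h$.

Fix a pointed $G$-cover $\pi:X_0\to\PP^1$. For $b=(\varepsilon,a_1,\dots,a_n)$, let $C_b\subset\PP^1\times X_0$ be the ample divisor defined by the bihomogeneous form of the equation
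\begin{equation}\label{eq}
(t-a_1)\cdots(t-a_n)\,s=\varepsilon\,h(t).
\end{equation}
If $\varepsilon\prod_jh(a_j)\neq0$, then $C_b$ is the pullback of $\pi$ by $f_b=\varepsilon h/\prod_j(t-a_j)$. It is smooth if $f_b$ and $\pi$ have no common branch point. Since $\pi$ is unramified above $0$ and $\infty$, this excludes only finitely many $\varepsilon$ once the $a_j$ are fixed.

So there is a dense open set $B\subset\mathbb A^{n+1}_k$ over which $C_b$ is smooth and geometrically connected, and $C_b\to\PP^1$ is a Galois cover with group $G$. This cover is totally split above $S$, because $f_b$ vanishes on $S$. In particular $C_b$ has a rational point. Put
$$X_b=V\times_{\PP^1}C_b\ \subset\ V\times C_b.$$
Above $S$, the variety $X_b$ is \'etale over $V$. Elsewhere it is smooth over $C_b$. Hence the $X_b$ form a smooth projective family over $B$, with geometrically connected fibers. For $b\in B(k)$, the extension $k(X_b)/K$ is Galois with group $G$.

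\subsect{1.3.--- Picard groups.}

Let $k_1$ be an algebraic closure of $k(a_1,\dots,a_n)$ and $k_2$ an algebraic closure of $k_1(\varepsilon)$. They define a geometric generic point $\eta\in B(k_2)$. We compute $\Pic(X_\eta)$ by letting $\varepsilon$ tend to $0$. The idea of controlling sections by degenerating the base curve comes from Graber, Harris, Mazur and Starr \cite{GHMS05} and, for abelian varieties, from \cite{GS13}.

\stmt{Lemma}{generic} \emph{The restriction map $\Pic(V_{k_2}\times C_\eta)\to\Pic(X_\eta)$ is surjective.}

\pf Put $F'=k_2(C_\eta)$. By (i), the quotient of $\Pic(X_\eta)$ by $\Pic(C_\eta)$ is the group $\Pic_W(F')$ of points of the Picard scheme of $W$. In this quotient, the image of our map contains $\Pic_W(k_1(t))$, which comes from $\Pic(V_{k_1})$. It also contains $P_0(F')={\rm Mor}(C_\eta,P_0)$, by means of the Poincar\'e bundle. It suffices to show that any $x\in\Pic_W(F')$ lies in the sum of these two subgroups.

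\noindent\emph{Step 1: a model.} The point $x$ is defined over a finite extension $k_1(T)$ of the constant field $k_1(\varepsilon)$. Here $T$ is a smooth connected $k_1$-curve with a point $o$ where $\varepsilon$ vanishes. Equation \eqref{eq} defines a surface in $\PP^1\times X_0\times T$. Shrink $T$ around $o$ so that all its other points map into $B$.

The fiber above $o$ is the union of the lines $\ell_g=\PP^1\times\{x_g\}$, where $\pi^{-1}(0)=\{x_g\}_{g\in G}$, and of the curves $\{a_j\}\times X_0$. Each line meets each of these curves at one point, where the surface has local equation $uv=\varepsilon$. Resolving these points inserts chains of rational curves. We obtain a smooth connected surface $\mathcal C$, flat and projective over $T$. It is \'etale over $\PP^1\times T$ at all points above $S$.

The local ring of $\mathcal C$ at the generic point of $\ell_1$ is a discrete valuation ring containing $k_1(t)$, with residue field $k_1(t)$. The components of $\Pic_W$ are proper, so $x$ specializes there to some $x_1\in\Pic_W(k_1(t))$. The point $x-x_1$ specializes to $0$, so it lies in $\Pic^0_W$. Let $y$ be its image in $P$. We must prove that $y=0$.

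\noindent\emph{Step 2: extension of $y$.} Let $\mathcal P$ be the N\'eron model of $P$ over $\PP^1_{k_1}$. Then $y$ is a rational map from $\mathcal C$ to $\mathcal P$ over $\PP^1$. Outside $S$, the scheme $\mathcal P$ is abelian, and rational sections of an abelian scheme over a regular base extend \cite[\S8.4]{BLR90}. At the points above $S$, the surface $\mathcal C$ is smooth over $\PP^1$, and the N\'eron mapping property applies. So $y$ is a morphism $\mathcal C\to\mathcal P$.

\noindent\emph{Step 3: $y$ vanishes on every component above $o$.} It vanishes on $\ell_1$ by construction. It is constant on the exceptional chains, since these consist of rational curves mapping to abelian varieties. As $a_j$ is transcendental over $\kb$, the fiber $\mathcal P_{a_j}$ is a geometric generic fiber of $P$. By (iii), $y$ is constant on $\{a_j\}\times X_0$. By connectedness, $y$ vanishes on all these curves and chains.

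The restriction of $y$ to $\ell_g$ is a point of $P(k_1(t))$. This group equals $P(\kb(t))$, again by (iii). Our point vanishes at $t=a_1$, which is transcendental over $\kb$. So it is zero.

\noindent\emph{Step 4: conclusion.} Let $\mathcal H$ be an ample line bundle on a projective closure of $\mathcal P$. For $m\in\Z$, the degree of $(my)^*\mathcal H$ is the same on all fibers of $\mathcal C\to T$. By Step 3 it does not depend on $m$. So the multiples of $y\in P(F')$ have bounded height.

By (iii), the $F'/k_2$-trace of $P$ is zero. Hence sets of bounded height in $P(F')$ are finite (Lang--N\'eron, see \cite[Chapter 6, \S5]{Lan83}), and $y$ has finite order $m$. The scheme $\mathcal P[m]$ is unramified and separated over $\PP^1$. Since $\mathcal C$ is connected and $y$ vanishes somewhere, $y=0$.\fin

To pass from $\eta$ to a rational point, we use the following known theorem.

\begin{quote}
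\emph{Let $k_0$ be a finitely generated field of characteristic $0$, and consider a smooth projective family over a dense open subset $B$ of an affine space over $k_0$. There is $b\in B(k_0)$ such that specialization is an isomorphism from the N\'eron--Severi group of the geometric generic fiber onto that of the geometric fiber at $b$.}
\end{quote}

\noindent Indeed, by Hilbert's theorem some $b\in B(k_0)$ has the same $\ell$-adic Galois image on $H^2$ as the generic point \cite[\S10.6]{Ser97}. At such a point the Picard number does not jump, by Andr\'e's theorem (\cite[Th\'eor\`eme 5.2]{And96}, see also \cite[\S8]{MP12}). Finally, specialization is injective with torsion-free cokernel \cite[Proposition 3.6]{MP12}. Moret-Bailly \cite{MB05} used a similar specialization to keep Mordell--Weil groups unchanged in covers.

Our family is defined over a finitely generated subfield of $k$. We fix $b\in B(k)$ given by this theorem, and we put $C=C_b$ and $X=X_b$. A bar denotes extension of scalars to $\kb$, and $\Gamma=\Gal(\kb/k)$.

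\stmt{Proposition}{pic} \emph{There is an exact sequence of $\Gamma$-modules, with trivial action on $\Z$:}
$$0\longrightarrow\Z\longrightarrow\Pic(\overline V\times\overline C)\longrightarrow\Pic(\overline X)\longrightarrow0.$$

\pf By Lemma \ref{generic}, restriction at $\eta$ is surjective on N\'eron--Severi groups. By the choice of $b$, the same is true at $b$. Restriction at $\eta$ is also surjective on Picard varieties, since the cokernel is an abelian variety with finitely generated group of $k_2$-points. This means that it is surjective on $H^1(-,\Q_\ell)$, a property which passes to $b$ by smooth proper base change. So the map on the right is surjective.

Let $\mathcal N$ be in its kernel. The morphism $u:c\mapsto\mathcal N|_{\overline V\times\{c\}}$ sends $\overline C$ into a coset of $P_0$. For $c$ general and $g\in G$, both $u(c)$ and $u(gc)$ are trivial on the fiber of $p$ above the image of $c$. By (ii), $u(gc)=u(c)$. So $u$ factors through $\PP^1$ and is constant. Therefore $\mathcal N=\mathcal N_1\boxtimes\mathcal N_2$.

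The bundle $\mathcal N_1$ is trivial on the general fiber of $p$, so by (i) it is $p^*\mathcal O(m)$ for some $m$. As $\overline X\to\overline C$ has a section, $\mathcal N_2$ is the pullback of $\mathcal O(-m)$. The kernel is thus infinite cyclic, with a generator defined over $k$.\fin

\subsect{1.4.--- Brauer groups.}

\noindent{\bf Proof of Theorem \ref{brauer}:} We show that $L=k(X)$ splits no $\beta\in\mathcal B$. Recall that the Brauer group of a smooth variety injects into that of its function field.

\noindent\emph{First case: $\beta\notin\Br(V)$.} If $\Delta_\beta$ lies in a fiber, then it is totally split in $X$, so the residue of $\beta$ survives.

Otherwise, let $F_\beta$ be the algebraic closure of $k(t)$ in $E_\beta$. The extensions $F_\beta\kb$ and $\kb(C)$ of $\kb(t)$ have disjoint branch loci, so their intersection is $\kb(t)$. Hence $k(C)$ is linearly disjoint from $F_\beta$ over $k(t)$, and therefore from $E_\beta$. The cover $X\to V$ is \'etale above the generic point of $\Delta_\beta$, with residue field $k(\Delta_\beta)\otimes_{k(t)}k(C)$. So the residue of $\beta$ again survives.

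\noindent\emph{Second case: $\beta\in\Br(V)$ has nonzero image in $\Br(\overline V)$.} Substitute $s=f_\eta$ in an embedding $k(X_0)\subset k((s))$. This embeds $k_2(X_\eta)$ over $\kb(V)$ in $\bigcup_mk_1(V)((\varepsilon^{1/m}))$. The group $\Br(\kb(V))$ injects into $\Br(k_1(V))$, since $\kb$ is algebraically closed, and hence into the Brauer group of this field of series. So $\beta$ is nonzero on $X_\eta$.

Let $m$ be the order of $\beta$. On each geometric fiber of our family there is a Kummer sequence
$$0\longrightarrow\NS/m\longrightarrow H^2(-,\mu_m)\longrightarrow\Br[m]\longrightarrow0.$$
Specialization from $\eta$ to $b$ is bijective on the first two terms and is compatible with pullback from $\overline V$. Hence $\beta$ is nonzero on $\overline X$.

\noindent\emph{Third case: $\beta\in\Br_1(V)=\ker(\Br(V)\to\Br(\overline V))$.} As $C$ has a rational point, $\beta$ is nonzero on $U=V\times C$. The Hochschild--Serre spectral sequence gives a commutative diagram with exact rows:
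$$\begin{array}{ccccccc}
\Pic(\overline U)^\Gamma&\to&\Br(k)&\to&\Br_1(U)&\to&H^1(\Gamma,\Pic(\overline U))\\
\downarrow&&\|&&\downarrow&&\downarrow\\
\Pic(\overline X)^\Gamma&\to&\Br(k)&\to&\Br_1(X)&\to&H^1(\Gamma,\Pic(\overline X)).
\end{array}$$
We have $H^1(\Gamma,\Z)=0$. By Proposition \ref{pic}, the left vertical map is therefore surjective and the right one is injective. It follows that $\Br_1(U)\to\Br_1(X)$ is injective.\fin

\noindent{\bf Proof of Theorem A b):} Put $e=\exp D$, and let $\mathcal B$ consist of the classes $(e/\ell)[D]$ for the primes $\ell$ dividing $e$. Theorem \ref{brauer} gives $L/K$ with group $G$ such that $D\otimes_KL$ has exponent $e$.

If a prime $\ell$ divides $|G|$, then $e$ and $\deg D$ have the same $\ell$-part, so the $\ell$-part of the index does not drop over $L$. If $\ell$ does not divide $|G|=[L:K]$, it does not drop either. So $D\otimes_KL$ is a division ring, and Lemma \ref{scal} concludes.\fin

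\stmt{Corollary}{surf} \emph{Let $k$ be any algebraically closed field of characteristic $0$. Then $\IGP_D$ has a positive answer for every finite-dimensional central division algebra $D$ over the function field of a $k$-surface.}

\pf We have $\exp D=\deg D$ by de Jong's theorem \cite{dJ04}.\fin

\sect{2.--- Proof of Theorem B and applications.}

\subsect{2.1.--- Reduction to a central element.}

The first part of the next proposition is the usual slice argument for a locally nilpotent derivation (compare \cite[Chapter 4]{Dix74}). We write $C(w;\delta)$ for the division ring of fractions of the ring of differential polynomials $C[w;\delta]$.

\stmt{Proposition}{nil} \emph{Let $D$ be a division ring of characteristic $0$ and $z$ a noncentral element, with centralizer $C$. Assume that the elements killed by a power of $\ad z$ generate $D$ as a division ring.}

\noindent 1/ \emph{There is $w\in D$ with $zw-wz=1$. The derivation $\delta=\ad w$ preserves $C$, and $D=C(w;\delta)$.}

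\noindent 2/ \emph{Let $L$ be a Galois extension of the center $Z(C)$, with group $G$, such that $N=C\otimes_{Z(C)}L$ is a division ring. Then $G$ is the group of an outer Galois extension of $D$.}

\pf 1/ Put $\partial=\ad z$ and $R=\bigcup_m\ker\partial^m$. Since $z$ is not central, $R\neq C$. So some $x$ satisfies $\partial x\in C^*$, and $w=x(\partial x)^{-1}$ satisfies $\partial w=1$. The Jacobi identity gives $\delta(C)\subset C$.

If $\partial^{m+1}x=0$, then $x-\frac1{m!}(\partial^mx)w^m$ is killed by $\partial^m$. Hence $R=\sum_mCw^m$, and applying powers of $\partial$ shows that the sum is direct. So $R=C[w;\delta]$ and $D=C(w;\delta)$.

2/ The derivation $\delta$ preserves $Z(C)$ and extends uniquely to $L$. It thus extends to a derivation of $N$ which commutes with $G$. Then $G$ acts on $M=N(w;\delta)$, fixing $w$. Expand the elements of $M$ as Laurent series in $w^{-1}$ with coefficients in $N$. The map $\ad z$ acts as differentiation with respect to $w$, so
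\begin{equation}\label{cent}
\hbox{the centralizer of $z$ in $N(w;\delta)$ is $N$.}
\end{equation}
A $D$-automorphism of $M$ therefore preserves $N$. It fixes $w$, so it belongs to $G$ by Lemma \ref{scal}. An element which centralizes $D$ lies in $N$, hence in $L$, and it commutes with $w$. So it is central, and $M/D$ is outer.

Finally, let $x\in M^G$. The nonzero left ideal $\{a\in N[w;\delta]:ax\in N[w;\delta]\}$ is stable under $G$. Its monic generator $a$ is therefore invariant. So $a$ and $ax$ lie in $C[w;\delta]$, and $x\in D$.\fin

\subsect{2.2.--- Series in a generic constant.}

\stmt{Proposition}{const} \emph{Let $k/k_1$ be an extension of algebraically closed fields of transcendence degree $1$, and let $\varepsilon\in k\setminus k_1$. Let $D$ be a division $k$-algebra with center $Z$. Assume that $D$ is generated by $k$ and by a division $k_1$-subalgebra $D_1$ which is linearly disjoint from $k$ over $k_1$. Let $z\notin k_1$ be central in $D_1$, and put $s=\varepsilon z$.}

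\emph{If $\Lambda/k_1(s)$ is a Galois extension, finite or not, which is unramified above $0$ and $\infty$, then $Z\otimes_{k_1(s)}\Lambda$ is a field and $D\otimes_{k_1(s)}\Lambda$ is a division ring.}

\pf We may assume that $\Lambda/k_1(s)$ is finite. The domain $D_1\otimes_{k_1}k$ is the union of the noetherian rings $D_1\otimes_{k_1}k'$, for $k'/k_1$ finitely generated. So it is an Ore domain, and $D$ is its division ring of fractions.

\noindent\emph{Step 1: the center.} Let $Z_1$ be the center of $D_1$. We claim that $Z$ is the compositum $Z'=Z_1k$. The ring $R=D_1\otimes_{Z_1}Z'$ is simple with center $Z'$. It embeds in $D$ and contains $D_1\otimes_{k_1}k$. For $c\in Z$, the set $\{x\in R:cx\in R\}$ is a nonzero two-sided ideal. So $c\in R$, and hence $c\in Z'$.

\noindent\emph{Step 2: linear disjointness.} The element $s$ is transcendental over $k$. So $\Lambda k/k(z)$ is Galois, with the same group as $\Lambda/k_1(s)$. In the coordinate $z$, its branch points lie in $\varepsilon^{-1}k_1^*$.

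Put $E=\Lambda k\cap Z$. By Step 1, $E\subset Z_2k$ for some subfield $Z_2\subset Z_1$ which is finitely generated over $k_1(z)$. Let $Z_3$ be the separable closure of $k_1(z)$ in $Z_2$. As $Z_2$ and $Z_3k$ are linearly disjoint over $Z_3$, the field $Z_3k$ is separably closed in $Z_2k$. Thus $E\subset Z_3k$, and the branch points of $E/k(z)$ lie in $\PP^1(k_1)$. This set does not meet $\varepsilon^{-1}k_1^*$. So $E/k(z)$ is unramified, and $E=k(z)$. Hence $L=Z\otimes_{k_1(s)}\Lambda$ is a field.

\noindent\emph{Step 3: series.} Let $\Omega=D_1((\varepsilon^\Q))$ be the division ring of series with well-ordered support in $\Q$, with $\varepsilon$ central. The field $k_1((\varepsilon^\Q))$ is algebraically closed, so $k$ embeds in it over $k_1(\varepsilon)$. Comparing coefficients shows that $D_1\otimes_{k_1}k\to\Omega$ is injective. So $D\subset\Omega$.

By Step 1, $Z$ lies in the central subfield $Z_1((\varepsilon^\Q))$. Since $\Lambda$ is unramified above $0$, it embeds in $k_1((s))$, which maps to the same subfield by $s\mapsto z\varepsilon$. So $L$ embeds in the center of $\Omega$, and Lemma \ref{scal} applies.\fin

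\noindent{\bf Proof of Theorem B:} Let $C$ be the centralizer of $z$ in $D$, so that $C=D$ if $z$ is central. By Lemma \ref{scal} and Proposition \ref{nil}, it suffices to find a Galois extension $L/Z(C)$, with the required group, such that $C\otimes_{Z(C)}L$ is a domain.

\noindent\emph{Descent of the constants.} Every element of $\overline D=D\otimes_k\kb$ has the form $xa^{-1}$ with $x\in A\otimes_k\kb$ and $a\in A$. Hence $\overline D$ is a domain, and therefore a division ring. The centralizer of $z$ in it is $\overline C=C\otimes_k\kb$.

Choose a countable basis of $A$ containing $1$, and write $z$ as a fraction of two elements of $A$. Let $k_0\subset k$ be a countable subfield containing the structure constants and the coordinates of these two elements. Since $k$ is uncountable, some $\varepsilon\in k$ is transcendental over $k_0$. Choose an algebraically closed field $k_1$ with $k_0\subset k_1\subset\kb$, such that $\{\varepsilon\}$ is a transcendence basis of $\kb/k_1$.

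Let $A_1$ be the $k_1$-span of our basis. Then $A_1\otimes_{k_1}\kb=A\otimes_k\kb$. Intersections of right ideals commute with extension of scalars, so $A_1$ is a right Ore domain. Its division ring of fractions $D_1\subset\overline D$ contains $z$. Clearing denominators shows that $D_1$ is linearly disjoint from $\kb$ over $k_1$.

Let $C_1$ be the centralizer of $z$ in $D_1$. We claim that the division ring $C'$ generated by $C_1$ and $\kb$ equals $\overline C$. This is clear if $z$ is central. Otherwise $D_1=C_1(w;\delta)$ by Proposition \ref{nil}. Then $\overline D=C'(w;\delta)$, and the argument for \eqref{cent} gives $\overline C=C'$. So Proposition \ref{const} applies to $\overline C$ and $C_1$.

\noindent\emph{Finite groups.} Given $G$, choose $k_0$ so that a pointed $G$-cover $X_0\to\PP^1$ is also defined over it, and take $\Lambda=k_1(X_0)$. The ring $C\otimes_{k(s)}k(X_0)$ is contained in the division ring $\overline C\otimes_{k_1(s)}\Lambda$, so it is a domain. Hence $L=Z(C)\otimes_{k(s)}k(X_0)$ is a field and has the required properties.

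\noindent\emph{Profinite groups.} Now let $k=\kb$. Choose an algebraically closed subfield $k_2\subset k_1$ over which $k_1$ has transcendence degree $1$. Pick $a\in k_1\setminus k_2$ and put $r=a+s/(1+s)$, so that $k_1(r)=k_1(s)$.

The group of $k_1\cdot k_2(r)^{\rm sep}$ over $k_1(s)$ is the absolute Galois group of $k_2(r)$. It is free profinite of rank ${\rm card}(k_2)={\rm card}(k)$, by the theorem of Douady, Harbater and Pop \cite{Har95,Pop95}. This extension ramifies only where $r\in\PP^1(k_2)$. So it is unramified at $s=0$ and $s=\infty$, where $r=a$ and $r=a+1$. Any profinite group of rank at most ${\rm card}(k)$ is the group of a subextension $\Lambda$, and Proposition \ref{const} applies to it.\fin

Uncountability cannot be omitted from Theorem B: take $k=\overline\Q$ and let $A$ be an algebraic closure of $\Q(z)$.

\subsect{2.3.--- Applications.}

\stmt{Corollary}{complex} \emph{Let $k$ be an uncountable algebraically closed field. Let $D\neq k$ be a division $k$-algebra of one of the following kinds:}

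\noindent 1/ \emph{$D$ has finite dimension over its center, which is finitely generated over $k$;}

\noindent 2/ \emph{$D$ is the division ring of fractions of a domain $U(\mathfrak g)/I$, where $\mathfrak g$ is a finite-dimensional Lie algebra over $k$.}

\noindent\emph{Then every profinite group of rank at most ${\rm card}(k)$, and in particular every finite group, is a Galois group over $D$.}

\pf 1/ Let $K$ be the center. We have $K\neq k$, since $k$ is algebraically closed. Let $A$ be generated by generators of $K/k$ and by a basis of $D/K$. Every element of $D$ has the form $ac^{-1}$ with $a\in A$ and $c\in A\cap K$. So Theorem B applies.

2/ The domain $A=U(\mathfrak g)/I$ is noetherian, hence Ore. In positive characteristic it is finite over its center, so the center is larger than $k$.

In characteristic $0$, the Levi decomposition shows that $[\mathfrak g,\mathfrak g]$ is spanned by elements acting nilpotently on $\mathfrak g$. If one of them has a nonscalar image in $A$, take this image as $z$. Otherwise $[\mathfrak g,\mathfrak g]$ maps into $k$, and we take any nonscalar element $z$ in the image of $\mathfrak g$. In both cases $\ad z$ is nilpotent on generators of $A$, so condition 2/ of Theorem B holds.\fin

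In case 2/ the center of $D$ may be just $k$, and then no extension of the center can produce a Galois extension of $D$. For $I=0$ we can allow any field $k$ containing an ample field.

\stmt{Corollary}{lie} \emph{Let $k$ be a field containing an ample field, $\mathfrak g\neq0$ a finite-dimensional Lie algebra over $k$, and $D$ the division ring of fractions of $U(\mathfrak g)$. Then $\IGP_D$ has a positive answer.}

\pf By the Poincar\'e--Birkhoff--Witt theorem, $|x|=2^{\deg x}$ extends to an absolute value on $D$. Choose a nonscalar $z\in U(\mathfrak g)$ as follows. In positive characteristic, take a central element. In characteristic $0$, take the Casimir element if $\mathfrak g$ is semisimple, and a nonzero element of an abelian ideal otherwise.

Let $C$ be the centralizer of $z$. Every subfield of $D$ containing $k$ is finitely generated over $k$ \cite{RSW79}. As $z\in Z(C)$ and $|z|>1$, the field $Z(C)$ is Hilbertian and the absolute value is nontrivial on it. Apply Proposition \ref{val} to $C$, and then Lemma \ref{scal} or Proposition \ref{nil}.\fin

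\sect{3.--- Proof of Theorem C.}

A field $k$ of characteristic $0$ is \emph{pseudo real closed} (PRC) if every smooth geometrically integral $k$-variety having a point over each real closure of $k$ has a $k$-point. Such fields are ample, and their algebraic extensions are PRC \cite{Pre81}. The field $\Qtr$ is PRC (Moret-Bailly, Pop; see \cite{Pop96}). A PRC field with no ordering has trivial Brauer group.

In this section $Y$ is the smooth projective conic $y^2+t^2+1=0$, and $\HH=(-1,-1)$ is its quaternion algebra.

\stmt{Lemma}{conic} \emph{Let $k$ be PRC, and let $X\to Y$ be a morphism of even degree $n>0$ from a smooth projective geometrically integral curve. Then $k(X)$ splits every quaternion algebra over $k$.}

\pf Let $Y'$ be the conic of the algebra and $g$ the genus of $X$. Choose an odd $m$ with $d=nm>2g$. Let $\mathcal M$ be the variety of morphisms $X\to Y'$ of degree $d$. It is smooth, since a line bundle of degree $2d$ on $X$ has no $H^1$. It is geometrically irreducible: over $\kb$, it is the image of the space of pairs of sections without common zero, which is open in a vector bundle over $\Pic^d_X$.

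Let $R$ be a real closure of $k$. Then $Y'_R$ is isomorphic to $\PP^1_R$ or to $Y_R$. In the first case, $X_R$ has a divisor of degree $d$ because $d$ is even, and a pencil without base point gives a point of $\mathcal M(R)$. In the second case, compose $X\to Y$ with the map $t+iy\mapsto(t+iy)^m$. Since $m$ is odd, this is an endomorphism of $Y$ of degree $m$, defined over $\Q$. So again $\mathcal M(R)\neq\emptyset$.

Hence $\mathcal M(k)\neq\emptyset$, and $Y'$ has a point over $k(X)$.\fin

We call $b\in k^*$ \emph{indefinite} if it is positive for some ordering of $k$ and negative for another. Put $q=1+t^2$ and
$$D_1=(-1,b)\ \hbox{ over }K_1=k(Y),\qquad D_2=\HH\otimes(b,q)\ \hbox{ over }K_2=k(t).$$

\stmt{Lemma}{div} \emph{Let $k$ be PRC. For $i=1,2$, the algebra $D_i$ is a division ring if and only if $b$ is indefinite.}

\pf Suppose that $b$ is not indefinite. Then $b'=\pm b$ is negative for every ordering, for a suitable sign. The PRC property shows that $(-1,-b')$ is split, so $\HH\simeq(-1,b')$. Thus $(-1,b)$ is either split or isomorphic to $\HH$, and $D_1$ is split. Since $(-1,q)$ is split, we also have $(b,q)\simeq(b',q)$. So $D_2$ is Brauer equivalent to $(b',-q)$ and has index at most $2$.

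Suppose now that $b$ is indefinite. Then $(-1,b)$ is neither split nor isomorphic to $\HH$. The kernel of $\Br(k)\to\Br(k(Y))$ is generated by $\HH$, so $D_1$ is a division ring.

For $D_2$, consider $\Lambda=k\langle u,v\rangle/(u^2-b,\ v^2+b)$. The element $uv+vu$ is central, and $1,u,v,uv$ span $\Lambda$ over $k[uv+vu]$. Let $I,J$ be the standard generators of $(b,q)$. The assignment $u\mapsto I$, $v\mapsto tI+IJ$ defines a homomorphism $\Lambda\to(b,q)$. It sends $uv+vu$ to $2bt$, and it sends $1,u,v,uv$ to a $k(t)$-basis. So $(b,q)$ is a central localization of $\Lambda$, and $D_2$ is a central localization of $\HH\otimes_k\Lambda$.

The ring $\HH\otimes_k\Lambda$ is the coproduct of $\HH\otimes_kk(\sqrt b)$ and $\HH\otimes_kk(\sqrt{-b})$ over $\HH$. Both factors are division rings, because both quadratic fields can be ordered. By a theorem of Cohn \cite[\S5.3]{Coh95}, a coproduct of division rings over a common division subring is a domain. So $D_2$ is a domain, and hence a division ring.\fin

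\stmt{Proposition}{crit} \emph{Let $k$ be PRC and $i\in\{1,2\}$. Let $L/K_i$ be a finite extension, $k'$ the algebraic closure of $k$ in $L$, and $n=[L:k'K_i]$. Then $D_i\otimes_{K_i}L$ is a division ring if and only if $b$ is indefinite in $k'$ and $n$ is odd.}

\pf The field $k'$ is PRC, so we may assume that $k'=k$. An extension of odd degree preserves the index of $D_i$. By Lemma \ref{div}, it remains to show that $D_i\otimes L$ is not a division ring when $n$ is even. For $i=1$ this is Lemma \ref{conic}.

Let $i=2$. Suppose first that $q$ is a square in $L\kb$. Then $q\in cL^{*2}$ for some $c\in k^*$. So $D_2\otimes L$ comes from $\Br(k)$, and it is split by $L(\sqrt{-1})$.

Otherwise $L'=L(\sqrt{-q})$ is the function field of a geometrically integral curve of degree $n$ over $Y$. Over $L'$, the class of $D_2$ is that of $(-1,-1)\otimes(b,-1)$, that is, of $(-1,-b)$. It is trivial by Lemma \ref{conic}. In both cases $D_2\otimes L$ has index at most $2$.\fin

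\noindent{\bf Proof of Theorem C:} Take $k=\Qtr$ and $b=\sqrt2$, which is indefinite. By Lemma \ref{div}, the $D_i$ are division rings.

By \cite{FHV93}, the absolute Galois group of $k$ is the free product of groups of order $2$ over a Cantor set $\mathcal I$ of involutions. That is, it is generated by $\mathcal I$, and every continuous map from $\mathcal I$ to the elements of order at most $2$ of a finite group extends to a continuous homomorphism.

Suppose that $G$ is a Galois group over $D_i$. By \cite[Th\'eor\`eme 7]{DL20}, $G=\Gal(L/K_i)$ for some $L$ such that $D_i\otimes L$ is a division ring. By Proposition \ref{crit}, the normal subgroup $\Gal(L/k'K_i)$ has odd order. The quotient is $\Gal(k'/k)$, which is generated by involutions.

Conversely, let $N$ be a normal subgroup of odd order of $G$ such that $G/N$ is generated by involutions. These lift to involutions of $G$, which generate a subgroup $G_1$. Then $G$ is a quotient of $N\rtimes G_1$.

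Neither $b$ nor $-b$ is a square in $k$. So there are $\iota_+,\iota_-\in\mathcal I$ which move $\sqrt{-b}$ and $\sqrt b$ respectively. The element $b$ is positive in the real closed field fixed by $\iota_+$, and negative in the one fixed by $\iota_-$. Map $\mathcal I$ continuously onto the set formed by $1$ and the chosen generators of $G_1$, sending $\iota_\pm$ to $1$. This gives a Galois extension $k'/k$ with group $G_1$ in which $b$ is indefinite.

As $k$ is ample, there is a Galois extension $E/k(t)$ with group $N\rtimes G_1$, regular over $k'$, such that $E^N=k'(t)$ \cite[Main Theorem A]{Pop96}. Since $|N|$ is odd, $EK_i/K_i$ has the same group and the same field of constants. By Proposition \ref{crit}, $D_i\otimes EK_i$ is a division ring. The same then holds for the subextension with group $G$, and Lemma \ref{scal} concludes.\fin

The group $\Z/4\Z$ is also missing over an uncountable ultrapower of $\Qtr$. Indeed, this field is PRC and has no cyclic extension of degree $4$, so Proposition \ref{crit} applies in the same way. Hence the hypothesis on $A\otimes_k\kb$ cannot be omitted from Theorem B.

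The table summarizes the results for a centrally finite $D$ whose center $K$ is finitely generated, of transcendence degree $d\geq1$, over a field $k$ containing an ample field.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\hline
$k$&$K$&$D$&$\IGP_D$\\
\hline
arbitrary&arbitrary&has a nontrivial absolute value&yes\\
characteristic $0$&$k(t)$, or $d\geq2$&$\exp D=\deg D$&yes\\
uncountable&arbitrary&$D\otimes_k\kb$ is a domain&yes\\
uncountable, $k=\kb$&arbitrary&arbitrary&yes\\
$\Qtr$&$k(Y)$&$D_1$: exponent $2$, degree $2$&no\\
$\Qtr$&$k(t)$&$D_2$: exponent $2$, degree $4$&no\\
\hline
\end{tabular}
\end{center}

Some natural cases with $\exp D<\deg D$ are not decided here, for instance $k=\overline\Q$ with $d\geq3$, or $k=\mathbb R$ with $d\geq2$ when $D\otimes_{\mathbb R}\mathbb C$ has zero divisors. In Section 1, the survival of a Brauer class is read off from line bundles, whose specialization is understood. Preserving the index would require a similar control of twisted bundles of higher rank.

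\end{document}
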